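# Gauge invariance of Hopf algebra indicators from cyclicity of the trace

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kashina, Montgomery and Ng proved that the indicators $\nu_n(H)=\operatorname{Tr}(S\circ P_{n-1})$ of a finite-dimensional Hopf algebra are invariant under Drinfeld twists. We give a short proof from the axioms. A twist defines a single linear transformation of $\operatorname{End}(H)$ that preserves the form $\operatorname{Tr}(f\circ g)$ and carries every Sweedler power map, including the antipode, to its twisted version. The proof of invariance uses no integrals, iterated twists or tensor categories.

## 1. Introduction

Let $H$ be a finite-dimensional Hopf algebra over an arbitrary field $k$, with antipode $S$, counit $\varepsilon$ and comultiplication $\Delta(h)=h_1\otimes h_2$. The space $\operatorname{End}(H)$ of linear maps $H\to H$ is an algebra under convolution, $(f*g)(h)=f(h_1)g(h_2)$. For $n\in\mathbb Z$, the *Sweedler power map* $P_n$ is the $n$-th convolution power of $\mathrm{id}$. Thus $P_0(h)=\varepsilon(h)1$, and for $r\ge1$,

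$$
P_r(h)=h_1\cdots h_r,\qquad P_{-r}(h)=S(h_1)\cdots S(h_r).
$$

In particular, $S=P_{-1}$. The *$n$-th indicator* of $H$ is

$$
\nu_n(H)=\operatorname{Tr}(S\circ P_{n-1}).
$$

A *twist* is an invertible element $F\in H\otimes H$ such that $(\varepsilon\otimes\mathrm{id})(F)=(\mathrm{id}\otimes\varepsilon)(F)=1$ and

$$
(1\otimes F)\,(\mathrm{id}\otimes\Delta)(F)=(F\otimes1)\,(\Delta\otimes\mathrm{id})(F).
\tag{1}
$$

The twisted Hopf algebra $H^F$ has the same algebra structure and counit as $H$, and comultiplication $\Delta_F(h)=F\Delta(h)F^{-1}$. We write $*_F$, $P_n^F$ and $S^F$ for its convolution, power maps and antipode. A Hopf algebra $H'$ is *gauge equivalent* to $H$ if $H'\cong H^F$ as bialgebras for some twist $F$.

The main theorem of Kashina, Montgomery and Ng is the following.

**Theorem A** ([KMN, Theorem 2.2]). *Let $H$ be a finite-dimensional Hopf algebra over any field, and let $n\ge1$.*

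*(i) If $H'$ is gauge equivalent to $H$, then $\nu_n(H')=\nu_n(H)$.*

*(ii) If $\Lambda\in H$ is a left integral and $\lambda\in H^*$ is a right integral with $\lambda(\Lambda)=1$, then $\nu_n(H)=\lambda\big(S(P_n(\Lambda))\big)$.*

The substance is (i). Part (ii) is a direct consequence of Radford's trace formula [R].

### Previous work

The original proof of (i) constructs iterated twists $F_n\in H^{\otimes n}$ and proves two identities for them by induction [KMN, Lemma 2.3]. From these it deduces a relation between $P_n^F$ and $P_{n+1}$ [KMN, Lemma 2.5]. It then rewrites the trace by Radford's formula and moves the components of $F$ using three further identities for integrals. These involve $S^{-1}$, the distinguished grouplike element of $H^*$ and the Nakayama automorphism.

Shimizu extended (i) to all $n\in\mathbb Z$ and expressed $\nu_n(H)$, for $n\geq 1$, as the trace of a rotation operator on $\operatorname{Hom}_H(H^{\otimes n},k)$ [S1]. He then gave categorical interpretations of the indicators by developing the pivotal cover [S2] and integrals for finite tensor categories [S3].

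Wang, Liu and Li [WLL] gave a uniform proof for all $n\in\mathbb Z$ by computing how $P_n(\Lambda)$ and $\lambda$ change under twisting. They also use Radford's formula, the distinguished grouplike element and the Nakayama automorphism.

Chang, Ng and Wang [CNW] generalized (i) to the Kuperberg invariants of all framed 3-manifolds of genus one. Their proof uses Radford's formula and further identities for the $F_n$.

### What is new

Write

$$
F=a\otimes b,\qquad F^{-1}=c\otimes d,
$$

with the two independent summations suppressed. Further independent copies are written $F=a'\otimes b'$ and $F^{-1}=c'\otimes d'$. Numerical subscripts on elements of $H$ are always Sweedler indices. Define

$$
\Phi\colon\operatorname{End}(H)\to\operatorname{End}(H),\qquad
(\Phi f)(h)=a\,f(c\,h\,b)\,d.
\tag{2}
$$

**Theorem B.** *For all $f,g\in\operatorname{End}(H)$ and $n\in\mathbb Z$,*

$$
\operatorname{Tr}(\Phi f\circ\Phi g)=\operatorname{Tr}(f\circ g)
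\qquad\text{and}\qquad
\Phi P_n=P_n^F.
$$

*Consequently, $\operatorname{Tr}(P_m\circ P_n)$ is a gauge invariant for all $m,n\in\mathbb Z$.*

Theorem A(i) is the case $m=-1$.

The formula $\Phi P_n=P_n^F$ has precedents. For $n\ge1$ it is equivalent to [KMN, Lemma 2.5], which Li [L] also used to study exponents. For $n=-1$ it is the standard formula for the twisted antipode. Neither result is assumed here.

The new observation is that these formulas are instances of one transformation, and that this transformation preserves the trace form. This removes the theory of integrals from the proof of invariance. We also prove $\Phi P_n=P_n^F$ by a computation that uses (1) once, which removes the iterated twists.

Sections 2 and 3 prove Theorems A and B in full and rely on no cited result.

## 2. Proof of invariance

The first lemma holds for any finite-dimensional algebra $H$ and any invertible $F\in H\otimes H$.

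**Lemma 1.** *For all $f,g\in\operatorname{End}(H)$, we have $\operatorname{Tr}(\Phi f\circ\Phi g)=\operatorname{Tr}(f\circ g)$.*

*Proof.* Put $M_{x,y}(h)=xhy$, so that $\Phi f=M_{a,d}\circ f\circ M_{c,b}$. Moving the last factor to the front by cyclicity of the trace gives

$$
\begin{aligned}
\operatorname{Tr}(\Phi f\circ\Phi g)
&=\operatorname{Tr}\big(M_{a,d}\circ f\circ M_{c,b}\circ M_{a',d'}\circ g\circ M_{c',b'}\big)\\
&=\operatorname{Tr}\big(M_{c'a,\;db'}\circ f\circ M_{ca',\;d'b}\circ g\big).
\end{aligned}
$$

The last expression is linear in each of its four subscripts. The two independent sums $c'a\otimes d'b$ and $ca'\otimes db'$ both equal $F^{-1}F=1\otimes1$. The expression therefore equals $\operatorname{Tr}(f\circ g)$. ∎

**Lemma 2.** *For all $n\in\mathbb Z$, we have $\Phi P_n=P_n^F$.*

*Proof.* For all $x,h\in H$,

$$
P_n(x_1h)\,x_2=x_1\,P_n(hx_2).
\tag{3}
$$

Indeed, on expanding, both sides equal

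$$
\begin{cases}
x_1h_1x_2h_2\cdots x_nh_nx_{n+1}&\text{if } n\ge1,\\
\varepsilon(h)\,x&\text{if } n=0,\\
\varepsilon(x)\,S(h)&\text{if } n=-1,\\
S(h_1)S(x_1)S(h_2)\cdots S(x_{r-1})S(h_r)&\text{if } n=-r\le-2.
\end{cases}
$$

For $n=-r<0$ we used that $S$ reverses products, and cancelled the final $S(x_r)x_{r+1}$ on the left side and the initial $x_1S(x_2)$ on the right side. The case $n\le -2$ is not needed for Theorem A.

Next, rewrite (1) as $(\mathrm{id}\otimes\Delta)(F)\,(\Delta\otimes\mathrm{id})(F^{-1})=(1\otimes F^{-1})(F\otimes1)$, that is,

$$
ac_1\otimes b_1c_2\otimes b_2d=a\otimes cb\otimes d.
\tag{4}
$$

Since $P_{n+1}=P_n*\mathrm{id}$, we obtain

$$
\begin{aligned}
(\Phi P_{n+1})(h)
&=a\,P_n(c_1h_1b_1)\,c_2h_2b_2\,d
&&\text{by (2)}\\
&=ac_1\,P_n(h_1b_1c_2)\,h_2\,b_2d
&&\text{by (3) with }x=c\\
&=a\,P_n(h_1cb)\,h_2d
&&\text{by (4)}\\
&=a\,P_n(c'a'h_1cb)\,d'b'h_2d
&&\text{since }c'a'\otimes d'b'=1\otimes1\\
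&=(\Phi P_n)(a'h_1c)\;b'h_2d
&&\text{by (2).}
\end{aligned}
$$

As $a'h_1c\otimes b'h_2d=\Delta_F(h)$, this says that

$$
\Phi P_{n+1}=(\Phi P_n)*_F\mathrm{id}\qquad(n\in\mathbb Z).
$$

The maps $P_n^F$ satisfy the same recursion by definition. Moreover $\Phi P_0=P_0=P_0^F$, because $a\,\varepsilon(b)=1=\varepsilon(c)\,d$. The lemma follows for $n\ge0$ by induction. It follows for $n<0$ by downward induction, since $\mathrm{id}$ is invertible for $*_F$. ∎

**Proof of Theorems B and A(i).** By Lemmas 2 and 1,

$$
\operatorname{Tr}(P_m^F\circ P_n^F)=\operatorname{Tr}(\Phi P_m\circ\Phi P_n)=\operatorname{Tr}(P_m\circ P_n).
$$

A bialgebra isomorphism $H'\cong H^F$ intertwines the convolution powers of the identity, so it also preserves these traces. Finally, $\nu_n(H)=\operatorname{Tr}(P_{-1}\circ P_{n-1})$. ∎

## 3. The integral formula

As in [KMN], we deduce Theorem A(ii) from Radford's trace formula [R]. For completeness we include the standard dual-basis proof of that formula.

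The hypotheses say that $x\Lambda=\varepsilon(x)\Lambda$ and $\lambda(x_1)x_2=\lambda(x)1$ for all $x\in H$, and that $\lambda(\Lambda)=1$. Hence

$$
\Lambda_1\otimes x\Lambda_2=(S(x_1)\otimes1)\,\Delta(x_2\Lambda)=S(x)\Lambda_1\otimes\Lambda_2.
$$

Applying $\lambda\otimes\mathrm{id}$ gives $x=\lambda(S(x)\Lambda_1)\,\Lambda_2$.

Write $\Delta(\Lambda)=\sum_i u^i\otimes e^i$, where $(e^i)$ is a basis of $H$. Taking $x=e^j$ gives $\lambda(S(e^j)u^i)=\delta_{ij}$. So $(u^i)$ is also a basis, and its dual basis consists of the functionals $h\mapsto\lambda(S(e^i)h)$. Therefore

$$
\operatorname{Tr}(f)=\lambda\big(S(\Lambda_2)f(\Lambda_1)\big)\qquad\text{for all }f\in\operatorname{End}(H).
$$

With $f=S\circ P_{n-1}$, this becomes

$$
\nu_n(H)=\lambda\big(S(P_{n-1}(\Lambda_1)\Lambda_2)\big)=\lambda\big(S(P_n(\Lambda))\big).
$$

This completes the proof of Theorem A, in fact for every $n\in\mathbb Z$. ∎

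## 4. Two further consequences

**Bialgebras.** For $m,n\ge0$, the argument of Section 2 does not use an antipode. Thus $\operatorname{Tr}(P_m\circ P_n)$, for $m,n\ge0$, is invariant under twisting for every finite-dimensional bialgebra.

**The trace of the antipode on a quotient.** The second invariant introduced in [KMN] is the trace of the map induced by $S$ on $H/\operatorname{ann}V$, where $V$ is a self-dual absolutely simple module. The twist invariance of this trace [KMN, Proposition 4.3] follows from the same two lemmas, without any simplicity hypothesis.

**Corollary.** *Let $I$ be a two-sided ideal of $H$ with $S(I)\subseteq I$. Then $S^F(I)\subseteq I$, and the maps induced by $S$ and $S^F$ on $H/I$ have the same trace.*

*Proof.* Lemma 2 gives $\Phi S=S^F$ and $\Phi\,\mathrm{id}=\mathrm{id}$. By (2), $S^F$ preserves $I$, and both equalities descend to the algebra $H/I$, with $F$ replaced by its image in $H/I\otimes H/I$. Apply Lemma 1 to this algebra, with $f$ induced by $S$ and $g=\mathrm{id}$. ∎
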